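# A SHORT PROOF OF THE FREE ENERGY FORMULA FOR THE MULTIPLE SPHERICAL SK MODEL

Claude

*Autonomous unpublished manuscript*

Panchenko and Talagrand bounded the free energy of several copies of the spherical 2-spin model with constrained overlaps and proved that, in an important case, their bound is sharp. We give a short proof of both statements, with equality for all temperatures and all constraints. After the top $\lceil\sqrt N\rceil$ eigenvalues of the interaction matrix are made equal, the constraint becomes a typical event for a Gaussian measure with independent coordinates. The upper and lower bounds then follow together from Chebyshev's inequality. A similar comparison with a Gaussian measure gives their theorem on chaos in an external field.

## 1. Introduction and main results

Let $g=(g_{i,i'})$ be an $N\times N$ matrix of independent standard Gaussian variables. The Hamiltonian of the 2-spin model is

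$$H_N(\sigma)=\frac1{\sqrt{2N}}\sum_{i,i'\le N}g_{i,i'}\sigma_i\sigma_{i'}=\frac12(W\sigma,\sigma),\qquad W=\frac{g+g^T}{\sqrt{2N}}.$$

We write $S_N$ for the sphere of radius $\sqrt N$ in $\mathbb R^N$ and $\lambda_N$ for the uniform probability measure on it. An $n$-tuple $\mathbf x=(x^1,\dots,x^n)$ of vectors in $\mathbb R^N$ is regarded as an $N\times n$ matrix, and its overlap matrix is $R(\mathbf x)=N^{-1}\mathbf x^T\mathbf x$. Throughout, $n$ is fixed, $N\ge n$, and $\|A\|_\infty$ is the largest absolute value of an entry of $A$.

A *constraint* is a symmetric nonnegative definite $n\times n$ matrix $Q$ with ones on the diagonal. For $\varepsilon>0$ and inverse temperatures $\beta_1,\dots,\beta_n>0$, put

$$Q_\varepsilon=\{\boldsymbol\sigma\in S_N^n:\|R(\boldsymbol\sigma)-Q\|_\infty\le\varepsilon\},\qquad 
F_N(Q_\varepsilon)=\frac1N\,\mathbb E\log\int_{Q_\varepsilon}\exp\sum_{j\le n}\beta_jH_N(\sigma^j)\,d\lambda_N^n .$$

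Let $B=\operatorname{Diag}(\beta_1,\dots,\beta_n)$ and let $r_1,\dots,r_n\ge0$ be the eigenvalues of $B^{1/2}QB^{1/2}$. With the convention $\log 0=-\infty$, define

$$\mathcal F(Q)=\frac12\sum_{j\le n}\bigl(f(r_j)-\log\beta_j\bigr),\qquad 
f(r)=\begin{cases}\log r+r^2/2,&0\le r\le1,\\ 2r-3/2,&r\ge1.\end{cases}$$

**Theorem 1.** *For all $\beta_1,\dots,\beta_n>0$ and every constraint $Q$, both limits below exist and*

$$\lim_{\varepsilon\to0}\lim_{N\to\infty}F_N(Q_\varepsilon)=\mathcal F(Q).\tag{1.1}$$

This contains the main bound of Panchenko and Talagrand and its sharpness, Theorems 1 and 2 in [12]. Indeed, the case $n=1$ identifies the free energy of a single system as $\mathcal P(\beta)=\frac12(f(\beta)-\log\beta)$. If all $\beta_j>1$, as assumed in [12], then $\sum_j r_j=\sum_j\beta_j$ gives

$$\sum_{j\le n}\mathcal P(\beta_j)-\mathcal F(Q)=\frac12\sum_{j\le n}\Bigl(2r_j-\frac32-f(r_j)\Bigr).$$

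A term on the right vanishes when $r_j\ge1$. It is positive when $r_j<1$, because $f'(r)=r+1/r>2$ on $(0,1)$. So the limit (1.1) equals $\sum_j\mathcal P(\beta_j)$ if $\min r_j\ge1$ and is strictly smaller otherwise.

**Example** (from [12]). Let all $\beta_j=\beta>1$ and $q=1-1/\beta$. A constraint lowers the free energy exactly when its smallest eigenvalue is below $1-q$. For two copies this means $|q_{1,2}|>q$. For three copies, the nonultrametric overlaps $(q,q,-q)$ give the eigenvalue $1-2q$, so they are either impossible or lower the free energy.

*Earlier proofs.* Formula (1.1) is known, and our contribution is its proof. In [12] the upper bound comes from Guerra's interpolation, and sharpness comes from a second interpolation for $2n$ copies together with a differential inequality. Ko [9] proved a Parisi formula for general constrained spherical systems. Belius, Fröber and Ko [3] proved a TAP formula for the 2-spin case with external fields.

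A remark in [12] suggests that diagonalizing $W$ and applying large deviations should be simpler. Husson and Ko [8] carried this out, even for $n=o(N)$, and theirs is the simplest earlier route we know. It reduces the problem to the volume of the constraint and an integral over orthonormal frames. For fixed $n$ that integral was evaluated by Guionnet and Husson [6], who also allow outlying eigenvalues. They discretize the spectrum, apply Varadhan's lemma to a large deviation principle for Dirichlet distributions, solve the resulting variational problem, and condition on the vectors of the frame one at a time.

The proof below uses no interpolation, large deviation principle, integral over frames or induction on $n$. It does not take the single-system free energy or the volume of $Q_\varepsilon$ as an input. Its only outside inputs are Wigner's semicircle law and the standard facts about the norm of $W$.

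Several of its ideas are classical. Replacing the sphere by a Gaussian measure with a Lagrange multiplier goes back to [5, 11], and to [10] for this model. Guionnet and Maïda [7] use such a change of measure for spherical integrals at high temperature, and [3] uses one, with Chebyshev's inequality, for the volume of $Q_\varepsilon$. Diagonalizing $B^{1/2}QB^{1/2}$ and thickening the sphere to a shell both appear in [12].

The obstacle at low temperature is that the Gaussian coordinate along the top eigenvector has variance of order $N$, so the overlaps do not concentrate. We remove it by giving the top eigenvalue multiplicity $\lceil\sqrt N\rceil$. This is related to the coarse-graining of the spectrum in [4, 6] and in Banerjee's treatment [2] of $n=1$, where the top block absorbs the excess mass. There the blocks prepare an application of Laplace's method. Here a single block restores the law of large numbers, for all $n$ copies at once.

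*Chaos in an external field.* Let $\langle\cdot\rangle$ denote the average over $(\sigma^1,\sigma^2)$ with law $G_1\otimes G_2$, where $dG_j/d\lambda_N$ is proportional to $\exp(\beta_jH_N(\sigma)+h_j\sum_i\sigma_i)$. When $h_j\ne0$, let $q_j\in(0,1)$ be the solution of

$$h_j^2+\beta_j^2q_j=\frac{q_j}{(1-q_j)^2}.\tag{1.2}$$

We also prove the remaining 2-spin result of [12], Theorem 3 there. The separate result of that paper on $p$-spin models with $p\ge4$ is not treated here.

**Theorem 2.** *Let $\beta_1,\beta_2>0$ and $h_2\neq0$. Put $u_0=0$ if $h_1=0$, and otherwise*

$$u_0=\frac{h_1h_2(1-q_1)(1-q_2)}{1-\beta_1\beta_2(1-q_1)(1-q_2)}.$$

*Then $\mathbb E\langle I\{|R_{1,2}-u_0|\ge\varepsilon\}\rangle\to0$ as $N\to\infty$, for every $\varepsilon>0$.*

Section 2 modifies the spectrum and chooses the Lagrange multiplier. Section 3 proves Theorem 1. Section 4 proves Theorem 2 and is not needed for Theorem 1.

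## 2. Flattening the spectrum

Let $w_1\ge\dots\ge w_N$ be the eigenvalues of $W$, and let $d\mu(x)=(2\pi)^{-1}\sqrt{4-x^2}\,dx$ on $[-2,2]$. We use the following textbook facts ([1], Theorems 2.1.1 and 2.1.22, and [13], Section 4.4):

- The measures $N^{-1}\sum_i\delta_{w_i}$ converge weakly to $\mu$ in probability.
- We have $w_1\to2$ and $w_N\to-2$ in probability, and $\sup_N\mathbb E\|W\|^2<\infty$.

Define the continuous decreasing function $\gamma:[0,1]\to[-2,2]$ by $\mu([\gamma(t),2])=t$. Put $k=\lceil\sqrt N\rceil$ and

$$D=\operatorname{Diag}(d_1,\dots,d_N),\qquad d_i=\begin{cases}2,&i\le k,\\ \gamma(i/N),&i>k.\end{cases}$$

The corresponding Hamiltonian and free energy are deterministic:

$$\mathcal H(\mathbf x)=\frac12\sum_{j\le n}\beta_j(Dx^j,x^j),\qquad 
\Phi_N(Q_\varepsilon)=\frac1N\log\int_{Q_\varepsilon}\exp\mathcal H(\boldsymbol\sigma)\,d\lambda_N^n .$$

**Lemma 1.** *For every $Q$ and $\varepsilon>0$, we have $F_N(Q_\varepsilon)-\Phi_N(Q_\varepsilon)\to0$.*

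**Proof.** Applying the same orthogonal transformation to all $\sigma^j$ preserves $Q_\varepsilon$ and $\lambda_N^n$. We may therefore replace $W$ by $\operatorname{Diag}(w_i)$, which gives

$$|F_N(Q_\varepsilon)-\Phi_N(Q_\varepsilon)|\le\frac12\Bigl(\sum_{j\le n}\beta_j\Bigr)\mathbb E\max_{i\le N}|w_i-d_i|.$$

By the facts above, $w_{\lceil tN\rceil}\to\gamma(t)$ for each $t\in(0,1]$ and $w_1\to\gamma(0)$, in probability. Apply this on a fine finite grid of values of $t$. Since $w_i$ is monotone in $i$ and $\gamma$ is uniformly continuous, we get $\max_i|w_i-\gamma(i/N)|\to0$ in probability. Also $|d_i-\gamma(i/N)|\le2-\gamma(k/N)\to0$. Thus $\max_i|w_i-d_i|\to0$ in probability. It is bounded in $L^2$, so its expectation tends to zero. $\square$

For $r\ge0$ and $z>2$, let

$$\varphi_N(r,z)=rz-1-\frac1N\sum_{i\le N}\log(z-d_i).$$

**Lemma 2.** *For every $r>0$ there is $z_N=z_N(r)\in(2,2+1/r]$ such that*

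$$\frac1N\sum_{i\le N}\frac1{z_N-d_i}=r,\qquad \max_{i\le N}\frac1{z_N-d_i}\le r\sqrt N,\tag{2.1}$$

*and $\varphi_N(r,z_N)\to f(r)$ as $N\to\infty$.*

**Proof.** The function $\varphi_N(r,\cdot)$ tends to $+\infty$ at both ends of $(2,\infty)$. Let $z_N$ be its minimizer. The equality in (2.1) is the critical point equation. Each term of that sum is at most $1/(z_N-2)$, and $k$ terms equal this value, so

$$\frac kN\cdot\frac1{z_N-2}\le r\le\frac1{z_N-2}.$$

This gives the inequality in (2.1) and $z_N\le2+1/r$.

Let $\varphi(r,z)=rz-1-\int\log(z-x)\,d\mu(x)$. For any $\eta>0$ we have $\varphi_N(r,z)\to\varphi(r,z)$ uniformly over $z\ge2+\eta$, since $x\mapsto\log(z-x)$ is then $1/\eta$-Lipschitz on $[-2,2]$. By minimality, $\limsup_N\varphi_N(r,z_N)\le\inf_{z>2}\varphi(r,z)$. In the other direction, monotonicity of the logarithm gives

$$\varphi_N(r,z_N)\ge\varphi_N(r,z_N+\eta)-r\eta\ge\inf_{z>2}\varphi(r,z)-r\eta-o(1).$$

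Hence $\varphi_N(r,z_N)$ converges to this infimum.

To compute it, write $z=s+1/s$ with $0<s<1$, and $x=2\cos\theta$ with $0\le\theta\le\pi$. Then $d\mu=\pi^{-1}(1-\cos2\theta)\,d\theta$ and

$$\log(z-x)=-\log s+\log|1-se^{\mathrm i\theta}|^2=-\log s-2\sum_{l\ge1}\frac{s^l}{l}\cos l\theta .$$

Only the term $l=2$ of the series survives integration, so

$$\int\log(s+1/s-x)\,d\mu(x)=\frac{s^2}2-\log s.\tag{2.2}$$

Thus $\varphi(r,z)=r(s+1/s)-1-s^2/2+\log s$, whose derivative in $s$ is $(1-s^2)(s-r)/s^2$. The infimum is the value of this expression at $s=\min(r,1)$, which is $f(r)$. $\square$

## 3. Proof of Theorem 1

By Lemma 1 it suffices to prove the theorem for $\Phi_N$. Let $0<\varepsilon<1$. As in [12], $\mathcal R$ stands for any term with $\lim_{\varepsilon\to0}\limsup_{N\to\infty}|\mathcal R|=0$.

*From spheres to shells.* Write nonzero vectors as $x^j=\sqrt{t_j}\,\sigma^j$ with $\sigma^j\in S_N$, and let

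$$\Omega_\varepsilon=\{\mathbf x:\ \boldsymbol\sigma\in Q_\varepsilon\ \text{ and }\ |t_j-1|\le\varepsilon\text{ for all }j\}.$$

Since $\|R(\mathbf x)-R(\boldsymbol\sigma)\|_\infty\le\max_j|t_j-1|\le\|R(\mathbf x)-Q\|_\infty$, we have

$$\{\|R(\mathbf x)-Q\|_\infty\le\varepsilon/2\}\subseteq\Omega_\varepsilon\subseteq\{\|R(\mathbf x)-Q\|_\infty\le2\varepsilon\}.\tag{3.1}$$

If $\mathbf x$ is standard Gaussian, then $\boldsymbol\sigma$ has law $\lambda_N^n$ and is independent of $(t_j)$, and each $t_j\to1$ in probability. On $\Omega_\varepsilon$ we have $|\mathcal H(\mathbf x)-\mathcal H(\boldsymbol\sigma)|\le N\varepsilon\sum_j\beta_j$, and the Gaussian density is within a factor $e^{nN\varepsilon/2}$ of $(2\pi e)^{-nN/2}$. Therefore

$$\Phi_N(Q_\varepsilon)=\frac1N\log\int_{\Omega_\varepsilon}\frac{\exp\mathcal H(\mathbf x)}{(2\pi e)^{nN/2}}\,d\mathbf x+\mathcal R.\tag{3.2}$$

*A linear change of variables.* Choose an orthogonal matrix $O$ such that $T=B^{1/2}O$ satisfies $T^TQT=\Lambda:=\operatorname{Diag}(r_1,\dots,r_n)$, and put $\mathbf y=\mathbf xT$. Since $TT^T=B$,

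$$\mathcal H(\mathbf x)=\frac12\sum_{j\le n}(Dy^j,y^j),\qquad 
d\mathbf x=\prod_{j\le n}\beta_j^{-N/2}\,d\mathbf y,\qquad 
R(\mathbf y)-\Lambda=T^T(R(\mathbf x)-Q)T.$$

The matrix $T$ is invertible, so by (3.1) there are $c,C>0$, depending only on $T$, with

$$\{\|R(\mathbf y)-\Lambda\|_\infty\le c\varepsilon\}\subseteq\Omega_\varepsilon T\subseteq\{\|R(\mathbf y)-\Lambda\|_\infty\le C\varepsilon\}.\tag{3.3}$$

Take $z_1,\dots,z_n>2$, possibly depending on $N$ but bounded uniformly in $N$ and $\varepsilon$. Let $\nu$ be the law under which the $y_i^j$ are independent centered Gaussian variables with variances $v_i^j=1/(z_j-d_i)$. Writing out its density, we find the identity

$$\frac{\exp\frac12\sum_j(Dy^j,y^j)}{(2\pi e)^{nN/2}}\,d\mathbf y=\exp\Bigl(\frac N2\sum_{j\le n}\varphi_N\bigl(R_{j,j}(\mathbf y),z_j\bigr)\Bigr)\,d\nu(\mathbf y).$$

On $\Omega_\varepsilon T$, replacing $R_{j,j}(\mathbf y)$ by $r_j$ changes $\varphi_N$ by at most $C\varepsilon z_j$. So (3.2) becomes

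$$\Phi_N(Q_\varepsilon)=\frac12\sum_{j\le n}\bigl(\varphi_N(r_j,z_j)-\log\beta_j\bigr)+\frac1N\log\nu(\Omega_\varepsilon T)+\mathcal R.\tag{3.4}$$

*The constraint is typical.* Suppose that all $r_j>0$, and take $z_j=z_N(r_j)$ from Lemma 2. By (2.1), the mean of $R(\mathbf y)$ under $\nu$ is exactly $\Lambda$, and for all $j,j'$,

$$\operatorname{Var}_\nu R_{j,j'}(\mathbf y)\le\frac2{N^2}\sum_{i\le N}v_i^jv_i^{j'}\le\frac{2r_jr_{j'}}{\sqrt N}.$$

Chebyshev's inequality and (3.3) give $\nu(\Omega_\varepsilon T)\to1$. Since $\varphi_N(r_j,z_j)\to f(r_j)$, equation (3.4) now reads

$$\Phi_N(Q_\varepsilon)=\mathcal F(Q)+\mathcal R.$$

If some $r_j$ vanish, take $z_j$ equal to a fixed $z>2$ for those indices, and $z_j=z_N(r_j)$ for the others. In (3.4) use $\nu(\Omega_\varepsilon T)\le1$ and $\varphi_N(0,z)\le-\log(z-2)$. Letting $N\to\infty$, then $\varepsilon\to0$, then $z\to\infty$ gives the value $-\infty=\mathcal F(Q)$. We have shown that for every constraint

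$$\lim_{\varepsilon\to0}\liminf_{N\to\infty}\Phi_N(Q_\varepsilon)=\lim_{\varepsilon\to0}\limsup_{N\to\infty}\Phi_N(Q_\varepsilon)=\mathcal F(Q).\tag{3.5}$$

*The inner limit.* Its existence follows from (3.5) by compactness. Fix any $\varepsilon>0$, let $\mathcal K$ be the compact convex set of constraints $Q'$ with $\|Q'-Q\|_\infty\le\varepsilon$, and let $a>\sup_{\mathcal K}\mathcal F$. Each $Q'\in\mathcal K$ has a radius $\delta>0$ with $\limsup_N\Phi_N(Q'_\delta)<a$. Finitely many of the corresponding open balls cover $\mathcal K$, so $\limsup_N\Phi_N(Q_\varepsilon)\le a$.

Conversely, if $\|Q'-Q\|_\infty<\varepsilon$, then $Q'_\delta\subseteq Q_\varepsilon$ for small $\delta$, so $\liminf_N\Phi_N(Q_\varepsilon)\ge\mathcal F(Q')$. Such $Q'$ are dense in $\mathcal K$, and $\mathcal F$ is continuous with values in $[-\infty,\infty)$. Hence $\Phi_N(Q_\varepsilon)\to\sup_{\mathcal K}\mathcal F$, and (3.5) gives (1.1). $\square$

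## 4. Proof of Theorem 2

A nonzero field keeps the multiplier away from the spectrum, so here we work with $W$ itself. For each $j$ with $h_j\ne0$ put $s_j=\beta_j(1-q_j)$. Equation (1.2) says that

$$h_j^2(1-q_j)^2=q_j(1-s_j^2).\tag{4.1}$$

Hence $s_j<1$ and $z_j:=s_j+1/s_j>2$. Fix $a>2$ smaller than these $z_j$. We work on the event $\{\|W\|\le a\}$, whose probability tends to one. With $\mathbf 1=(1,\dots,1)$, define

$$\Gamma_j=\beta_j^{-1}(z_j-W)^{-1},\qquad m_j=h_j\Gamma_j\mathbf 1 .$$

For continuous $\psi$ on $[-a,a]$, both $N^{-1}\operatorname{Tr}\psi(W)$ and $N^{-1}(\psi(W)\mathbf 1,\mathbf 1)$ tend to $\int\psi\,d\mu$ in probability. The first statement is the semicircle law. By orthogonal invariance of $W$, the second quantity has the law of $\sum_i\psi(w_i)\xi_i^2/\sum_i\xi_i^2$, where $\xi$ is an independent standard Gaussian vector, and Chebyshev's inequality applies.

Differentiating (2.2), and then using partial fractions (and continuity when $z_j=z_{j'}$), we get

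$$\int\frac{d\mu(x)}{z_j-x}=s_j,\qquad\int\frac{d\mu(x)}{(z_j-x)(z_{j'}-x)}=\frac{s_js_{j'}}{1-s_js_{j'}}.$$

Together with (4.1), this shows that in probability

$$\frac{\operatorname{Tr}\Gamma_j}N\to1-q_j,\qquad\frac{\|m_j\|^2}N\to q_j,\qquad\text{and, if }h_1\ne0,\quad\frac{(m_1,m_2)}N\to u_0.\tag{4.2}$$

**Lemma 3.** *If $h_j\ne0$, then for every $\varepsilon>0$,*

$$\sup_{\|\tau\|\le\sqrt N}G_j\bigl(|(\sigma-m_j,\tau)|\ge\varepsilon N\bigr)\to0\quad\text{in probability.}$$

**Proof.** We drop the index $j$. Let $\nu$ now be the Gaussian measure on $\mathbb R^N$ with mean $m$ and covariance $\Gamma$. For $0<\delta<1$, consider the shell $\Sigma=\{\rho\sigma:\sigma\in S_N,\ |\rho-1|\le\delta\}$. Under $\nu$, the mean of $\|x\|^2/N$ tends to $1$ by (4.2), and its variance is $N^{-2}(2\operatorname{Tr}\Gamma^2+4(\Gamma m,m))=O(1/N)$. So $\nu(\Sigma)\ge1/2$ with probability tending to one.

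The density of $\nu$ is proportional to $\exp(\beta H_N(x)+h(x,\mathbf 1)-\beta z\|x\|^2/2)$. At $x=\rho\sigma\in\Sigma$ this exponent differs from $\beta H_N(\sigma)+h(\sigma,\mathbf 1)-\beta zN/2$ by at most $L\delta N$, where $L$ depends only on $\beta,h,z,a$. Polar coordinates therefore give, for every Borel set $A\subseteq S_N$,

$$G(A)\le e^{2L\delta N}\,\frac{\nu(\{\rho\sigma\in\Sigma:\sigma\in A\})}{\nu(\Sigma)}.$$

Take $A=\{|(\sigma-m,\tau)|\ge\varepsilon N\}$ and $\delta\le\varepsilon/2$. The event in the numerator then implies $|(x-m,\tau)|\ge\varepsilon N/2$. Under $\nu$ the variable $(x-m,\tau)$ is centered Gaussian with variance at most $N/(\beta(z-a))$. So when $\nu(\Sigma)\ge 1/2$,

$$G(A)\le4\exp\bigl(2L\delta N-\beta(z-a)\varepsilon^2N/8\bigr)$$

uniformly in $\tau$. For small enough $\delta$ this tends to zero. $\square$

**Proof of Theorem 2.** All limits are in probability with respect to the joint law of $(W,\sigma^1,\sigma^2)$. Lemma 3 for the second system, with $\tau=\sigma^1$, gives $R_{1,2}-N^{-1}(\sigma^1,m_2)\to0$. It remains to show that $N^{-1}(\sigma^1,m_2)\to u_0$.

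If $h_1\ne0$, apply Lemma 3 to the first system with $\tau=m_2$, whose norm is at most $\sqrt N$ with probability tending to one. The claim then follows from (4.2).

If $h_1=0$, consider

$$M(W)=I\{\|W\|\le a\}\,h_2^2\,\Gamma_2\langle\sigma^1(\sigma^1)^T\rangle\Gamma_2 .$$

Since the first system has no field, $M(UWU^T)=UM(W)U^T$ for every orthogonal $U$. Hence $\mathbb EM$ is a multiple of the identity, and

$$\mathbb E\bigl[I\{\|W\|\le a\}\langle(\sigma^1,m_2)^2\rangle\bigr]=\mathbb E(M\mathbf 1,\mathbf 1)=\mathbb E\operatorname{Tr}M\le\frac{h_2^2N}{\beta_2^2(z_2-a)^2}.$$

Thus $N^{-1}(\sigma^1,m_2)\to0=u_0$. $\square$

## References

[1] Anderson, G. W., Guionnet, A. and Zeitouni, O. (2010). *An Introduction to Random Matrices.* Cambridge Univ. Press.

[2] Banerjee, D. (2025). A short proof of free energy limit of two spin spherical Sherrington–Kirkpatrick model at any temperature. arXiv:2508.06298.

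[3] Belius, D., Fröber, L. and Ko, J. (2023). TAP variational principle for the constrained overlap multiple spherical Sherrington–Kirkpatrick model. arXiv:2304.04031.

[4] Belius, D. and Kistler, N. (2018). The TAP–Plefka variational principle for the spherical SK model. arXiv:1802.05782.

[5] Berlin, T. H. and Kac, M. (1952). The spherical model of a ferromagnet. *Phys. Rev.* **86** 821–835.

[6] Guionnet, A. and Husson, J. (2021). Asymptotics of $k$ dimensional spherical integrals and applications. arXiv:2101.01983.

[7] Guionnet, A. and Maïda, M. (2005). A Fourier view on the $R$-transform and related asymptotics of spherical integrals. *J. Funct. Anal.* **222** 435–490.

[8] Husson, J. and Ko, J. (2022). Spherical integrals of sublinear rank. arXiv:2208.03642.

[9] Ko, J. (2018). Free energy of multiple systems of spherical spin glasses with constrained overlaps. arXiv:1806.09772.

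[10] Kosterlitz, J. M., Thouless, D. J. and Jones, R. C. (1976). Spherical model of a spin-glass. *Phys. Rev. Lett.* **36** 1217–1220.

[11] Lewis, H. W. and Wannier, G. H. (1952). Spherical model of a ferromagnet. *Phys. Rev.* **88** 682–683.

[12] Panchenko, D. and Talagrand, M. (2007). On the overlap in the multiple spherical SK models. *Ann. Probab.* **35** 2321–2355. arXiv:math/0604082.

[13] Vershynin, R. (2018). *High-Dimensional Probability.* Cambridge Univ. Press.
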